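\documentclass[prl,aps,a4paper,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Optimal atomic-probe tomography of a nanomechanical oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A driven detector atom measures one value of the Wigner characteristic function of a mechanical oscillator. We show that a short sequence of atoms acting on the same preparation can measure many values at once, and we determine how many preparations are then required. With $L\ge2$ atoms per preparation, an arbitrary state of mean phonon number at most $E$ is reconstructed to trace-norm accuracy $\epsilon$ from a number of preparations of order $E^4/(2^L\epsilon^6)+(E^3/\epsilon^4)\ln(1/\epsilon)$. No scheme that extracts $L$ bits per preparation, adaptive or not, improves on this by more than a constant factor. Each added atom thus halves the cost, until the limit for arbitrary measurements on single preparations is reached. We also show that the optimal cost for joint measurements on all preparations is of order $E^2/\epsilon^4$.
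\end{abstract}

\maketitle

Mechanical oscillators can now be prepared in number states and in superpositions of distinct coherent states~\cite{Satzinger,Chu,Bild}. Their use as sensors, as memories and in tests of quantum theory depends on our ability to verify what has been prepared. Since the oscillator must be cooled and prepared anew before every run, the natural cost of that verification is the number of preparations.

The usual detector is a two-level system. Building on nonlinear atomic homodyning~\cite{Wilkens}, Singh and Meystre~\cite{Singh} showed that the excitation probability of a Raman-driven atom coupled to a cantilever gives the Wigner characteristic function of the cantilever. That function has since been measured directly with trapped ions and superconducting circuits~\cite{Fluhmann,Campagne}. Like displaced parity measurements~\cite{Davidovich}, these methods return one bit per preparation. Sequences of probes can return more, for instance by emulating homodyne detection~\cite{Strandberg} or by measuring commuting displacements~\cite{Terhal}. The scheme closest to ours is that of Conrad {\it et al.}~\cite{Conrad}, who use random lattices of commuting displacements to estimate observables. Optimal costs with binary readout are known for fidelity estimation~\cite{Fawzi,Xu}.

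Less is known about the cost of a full reconstruction. Mele {\it et al.}~\cite{Mele} showed that a single-mode state with at most $E$ quanta on average is within $\epsilon$ of a state of dimension $d\sim E/\epsilon^2$ and rank $r\sim E/\epsilon$. The optimal costs in finite dimension are $dr^2/\epsilon^2$ for separate and $dr/\epsilon^2$ for joint measurements on the preparations~\cite{OW,Haah,Nayak}. These become $E^3/\epsilon^6$ and $E^2/\epsilon^5$, while the lower bound of Ref.~\cite{Mele} is $E^2/\epsilon^2$. (The upper bound quoted in the main text of that work is $dr$, without the factor $\epsilon^{-2}$.) For measurements with $2^L\le d$ outcomes the finite-dimensional cost is $d^4/(2^L\epsilon^2)$ up to logarithms~\cite{Acharya}, which becomes $E^4/(2^L\epsilon^{10})$.

In this paper we close these gaps. We say that a scheme has accuracy $\epsilon$ if, for every state $\rho$ of mean phonon number at most $E$, it returns an estimate with $\|\hat\rho-\rho\|_1\le\epsilon$ with probability at least $2/3$. We prove that for all $E\ge1$, all $L\ge2$, and all $\epsilon$ below a universal constant, the least number of preparations that gives accuracy $\epsilon$ with $L$ atoms per preparation is
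\begin{equation}
\label{eq:main}
N\asymp\frac{E^4}{2^L\epsilon^6}+\frac{E^3}{\epsilon^4}\ln\frac1\epsilon .
\end{equation}
The upper bound is attained by an explicit sequence of atoms. The lower bound holds for all measurements on single preparations with at most $2^L$ outcomes, including $L=1$ and $L=\infty$. Here $\lesssim$ and $\asymp$ denote inequality and equality up to universal constant factors, and $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ are the trace, Hilbert-Schmidt and operator norms. Rounding $E$ only changes constants, so we take it to be an integer.

The system is that of Ref.~\cite{Singh}, with both Raman fields treated classically. At resonance and in the rotating frame its Hamiltonian is
\begin{equation}
H=\hbar g(c^\dagger\sigma_-+\sigma_+c)+\hbar\Omega\sigma_\phi ,
\end{equation}
where $c$ annihilates a phonon and $\sigma_\phi=e^{i\phi}\sigma_++e^{-i\phi}\sigma_-$. In the limit of a strong drive, only the part of the coupling that commutes with $\sigma_\phi$ survives~\cite{Solano}, namely $\frac12\hbar g\sigma_\phi(c^\dagger e^{i\phi}+ce^{-i\phi})$. An atom that enters in $|g\rangle$ and is found in $|g\rangle$ or $|e\rangle$ after a time $\tau$ then acts on the cantilever, up to a phase, as
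\begin{equation}
\label{eq:probe}
K_\pm=D(-\mu/2)\,\frac{1\pm e^{i\vartheta}D(\mu)}{2}.
\end{equation}
Here $D(\mu)=\exp(\mu c^\dagger-\mu^*c)$, $\mu=ig\tau e^{i\phi}$ and $\vartheta=2\Omega\tau$. We call this a probe atom. Its excitation probability is $\frac12-\frac12{\rm Re}[e^{i\vartheta}C_W(\mu)]$ with $C_W(\mu)=\Tr\rho D(\mu)$, which is the result of Ref.~\cite{Singh}.

We also use the atom in a second way. When it is far detuned from the cantilever its transition frequency depends on the phonon number, and weak Raman pulses can flip it for a chosen finite set of phonon numbers only. Such a herald atom performs the measurement $\{Q,1-Q\}$, where $Q$ projects on that set, followed by a known unitary that is diagonal in the number basis. Number-selective pulses are standard in circuit QED~\cite{Heeres}, and the required resolution has been reached for phonons with superconducting qubits~\cite{Arrangoiz}. Ideal probe and herald atoms, without dissipation, define the model for our upper bound.

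We first show how $\ell\ge1$ probe atoms sample $C_W$ on a disk $|\mu|\le R$. Displacements commute up to a phase. The kick $D(-\mu/2)$ in Eq.~(\ref{eq:probe}) can therefore be moved to the end of the sequence, where it has no effect on the record, if the later phases $\vartheta$ are shifted by known amounts. We omit it from now on. Let
\begin{equation}
M=2^{\lfloor\ell/2\rfloor},\quad q=\Big\lceil\frac{16R^2}{\pi M^2}\Big\rceil,\quad h=\sqrt{\pi q},
\end{equation}
so that $h\ge4R/M$ and $\pi\le h^2\le\pi+32R^22^{-\ell}$. Draw $\theta\in[0,2\pi)$ and $u\in[0,1)$ uniformly, and set
\begin{equation}
\lambda_1=he^{i\theta},\qquad\lambda_2=he^{i\theta}(u+i).
\end{equation}
Since ${\rm Im}(\lambda_1\lambda_2^*)=-\pi q$, the operators $U_1=D(\lambda_1)$ and $U_2=D(\lambda_2)$ commute. For a lattice point $\lambda=a\lambda_1+b\lambda_2$ we have $U_1^aU_2^b=(-1)^{qab}D(\lambda)$.

The phase of $U_1$ is measured by the semiclassical Fourier transform~\cite{Griffiths,Terhal}. Draw $\alpha_0$ uniformly in $[0,2\pi/M)$ and write $\alpha_1=\alpha_0+2\pi y/M$, where the integer $0\le y<M$ will be the record. Send $\log_2M$ atoms with $\mu=a\lambda_1$, for $a=M/2,M/4,\ldots,1$. At each step $e^{-ia\alpha_1}$ depends on one new binary digit of $y$, and only through a sign. We choose $\vartheta$ from the digits already known, and let the outcome in Eq.~(\ref{eq:probe}) define the new digit. The sequence then acts as
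\begin{equation}
\prod_{a=1,2,4,\ldots,M/2}\!\!\frac{1+e^{-ia\alpha_1}U_1^a}{2}=\frac1M\sum_{a=0}^{M-1}e^{-ia\alpha_1}U_1^a .
\end{equation}
The same procedure for $U_2$ gives $\alpha_2$, with at most $\ell$ atoms in all. The operator-valued probability density of $\alpha_1$ is $|\sum_ae^{-ia\alpha_1}U_1^a|^2/2\pi M$, and its integral against $e^{ia\alpha_1}$ is $(1-|a|/M)U_1^a$ for $|a|<M$. Hence
\begin{equation}
\chi_\lambda=\frac{(-1)^{qab}\,e^{i(a\alpha_1+b\alpha_2)}}{(1-|a|/M)(1-|b|/M)}
\end{equation}
has mean $C_W(\lambda)$. A single record thus estimates the characteristic function on the whole set $\Lambda$ of lattice points with $b\ne0$ and $|\lambda|\le R$. These points have $|b|\le R/h$ and $|a|\le2R/h\le M/2$, so that $|\chi_\lambda|\le4$.

This set misses the central disk $|\mu|<h$. We therefore use the lattice with probability $1/2$ only. Otherwise we draw $\lambda$ uniformly in that disk and send one atom, with $\mu=\lambda$ and a uniformly random $\vartheta$. In that case $\chi_\lambda=\pm2e^{-i\vartheta}$ has mean $C_W(\lambda)$, and we let $\Lambda=\{\lambda\}$ if $|\lambda|\le R$ and $\Lambda=\emptyset$ if not.

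Let $\nu(\mu)$ be the mean number of points of $\Lambda$ per unit area, for $|\mu|\le R$. It equals $1/2\pi h^2$ for $|\mu|<h$. On averaging over $u$, each row $b\ne0$ covers a line at distance $|b|h$ from the origin with linear density $1/h$. Averaging also over $\theta$ gives, for almost every $|\mu|>h$,
\begin{equation}
\nu(\mu)=\sum_{1\le b<|\mu|/h}\frac{1}{\pi h\sqrt{|\mu|^2-b^2h^2}}\ge\frac{1}{2\pi h^2},
\end{equation}
since there are at least $|\mu|/2h$ terms, each at least $1/\pi h|\mu|$. We associate with the run the operator
\begin{equation}
\label{eq:Y}
Y=\sum_{\lambda\in\Lambda}\frac{\chi_\lambda D(-\lambda)}{\pi\nu(\lambda)} .
\end{equation}
Its mean $\Ex Y$ is the part $|\mu|\le R$ of the inversion formula $\rho=\pi^{-1}\int d^2\mu\,C_W(\mu)D(-\mu)$~\cite{Cahill}.

We need to bound the bias and the noise of $Y$. Let $P_m$ project on the phonon numbers below $m$, and let $T_x=x^{c^\dagger c}$ with $0<x<1$. The characteristic function and the overlap of thermal states give
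\begin{align}
\Tr[T_xD(\mu)]&=\frac{e^{-|\mu|^2(1+x)/[2(1-x)]}}{1-x},\label{eq:th1}\\
\Tr[T_xD(\mu)T_xD(-\mu)]&=\frac{e^{-|\mu|^2(1-x)/(1+x)}}{1-x^2}.\label{eq:th2}
\end{align}
From $P_m\le2^mT_{1/2}$ and Eq.~(\ref{eq:th2}) we find $\|P_mD(\mu)P_m\|_2^2\le\frac43\,4^me^{-|\mu|^2/3}$. The trace norm exceeds the Hilbert-Schmidt norm by at most a factor $\sqrt m$, and $\sqrt m\,2^m\le e^m$. Integrating over $|\mu|>R$ with $|C_W|\le1$ gives
\begin{equation}
\label{eq:bias}
\|P_m(\Ex Y-\rho)P_m\|_1\le7e^{m-R^2/6}.
\end{equation}
For the noise we take $x=e^{-1/m}$. Then $P_m\le eT_x$, and the trace in Eq.~(\ref{eq:th1}) is at most $2me^{-|\mu|^2/2}$. For any coefficients $\beta_\lambda$ it follows that
\begin{align}
\Big\|P_m\sum_{\lambda\in\Lambda}\beta_\lambda D(-\lambda)\Big\|_2^2
&\le2em\sum_{\lambda,\lambda'}|\beta_\lambda\beta_{\lambda'}|e^{-|\lambda-\lambda'|^2/2}\nonumber\\
&\le32m\sum_\lambda|\beta_\lambda|^2 .
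\end{align}
The last step uses $2|\beta_\lambda\beta_{\lambda'}|\le|\beta_\lambda|^2+|\beta_{\lambda'}|^2$, together with the fact that for $h^2\ge\pi$ the Gaussian sums along and across the rows are each at most $1+\sqrt2$. Since $\Ex\sum_\lambda\nu(\lambda)^{-2}=\int d^2\mu/\nu\le2\pi^2R^2h^2$, we obtain for every state
\begin{equation}
\label{eq:noise}
\Ex\|P_mY\|_2^2\lesssim m\,(R^2+2^{-\ell}R^4).
\end{equation}

Next we identify the matrix elements that have to be measured. Let $m_k=2^kE$, and divide the number states into the shells $\Pi_0=P_E$ and $\Pi_k=P_{m_k}-P_{m_{k-1}}$. With $w_k=\Tr\rho\Pi_k$ and $\eta_k=2^kw_k$, the energy bound implies
\begin{equation}
\label{eq:energy}
\sum_{k\ge0}\eta_k\le1+2\langle c^\dagger c\rangle/E\le3 .
\end{equation}
The Cauchy-Schwarz inequality gives $\|\Pi_j\rho\Pi_k\|_1\le\sqrt{w_jw_k}$, and then, for any integer $S\ge0$,
\begin{align}
\sum_{j+k>S}\|\Pi_j\rho\Pi_k\|_1&\le\sum_{s>S}2^{-s/2}\sum_{j=0}^s\sqrt{\eta_j\eta_{s-j}}\nonumber\\
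&\le8\cdot2^{-S/2}.\label{eq:cross}
\end{align}
Only the blocks with $j+k\le S$ and $2^S\asymp\epsilon^{-2}$ matter. The cutoff is on the product of the two phonon numbers, a truncation known in approximation theory as a hyperbolic cross~\cite{Dung}.

The herald atoms serve to isolate these blocks, so that weakly populated shells do not inherit the shot noise of strongly populated ones. In each run we draw $s\in\{0,\ldots,S\}$ with probability proportional to $2^{-t/2}$, where $t=S-s$. For $0\le j\le s/2$ let $k=s-j$, and let $Q_j$ project on the union of the shells $j$ and $k$. We put $Q_j=0$ for $j>s/2$. These projectors are mutually orthogonal, and $Q_j$ preserves the block $\Pi_j\rho\Pi_k$. We then follow one of two procedures, each with probability $1/2$.

In the first, up to $L-2$ successive atoms test $Q_0+Q_1$, $Q_2+Q_3$, and so on. After the first positive result one more atom separates the two candidates. Any $j\le2L-5$ is identified in this way with $\ell=L-\lfloor j/2\rfloor-2\ge1$ atoms to spare. In the second, we draw one index $j\ge2L-4$ with probability $(1-2^{-1/2})2^{L-2-j/2}$, test $Q_j$ with one atom, and set $\ell=1$. In either case, when $Q_j$ is found we send $\ell$ probe atoms with
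\begin{equation}
R^2=6m_k(4t+5)
\end{equation}
and form $Y$. Runs in which no $Q_j$ is found are still counted in $N$.

Let $f_{jk}$ be the known probability that the settings of a run allow the pair $(j,k)$ to be found. Given such settings, it is found with probability $\Tr\rho Q_j\le w_j+w_k$. The cantilever is then left in a state proportional to $WQ_j\rho Q_jW^\dagger$, where $W$ is a known diagonal unitary. We define
\begin{equation}
X_{jk}=f_{jk}^{-1}\,\Pi_jW^\dagger YW\Pi_k
\end{equation}
when the pair is found, and $X_{jk}=0$ otherwise. The blocks of $\hat\rho$ with $j\le k$ and $j+k\le S$ are the averages of $X_{jk}$ over the $N$ runs. Those with $j>k$ are their adjoints, and all others vanish.

Since $m_k\ge k+1\ge(s+2)/2$, Eq.~(\ref{eq:bias}) bounds the bias of each block by $7e^{-4m_k(t+1)}\le7e^{-2S}$. There are at most $(S+1)^2$ blocks, so their total bias is $\lesssim2^{-S/2}$. For the fluctuations, note that the first procedure has $f_{jk}\gtrsim2^{-t/2}$ and $2^{-\ell}\lesssim2^{j/2-L}$, while the second has $f_{jk}\gtrsim2^{-t/2}2^{L-j/2}$ and $R^2\le R^4$. In both cases Eq.~(\ref{eq:noise}) with $m=m_j$ gives
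\begin{align}
\Ex\|X_{jk}\|_2^2\lesssim{}&2^{t/2}(t+1)^2(w_j+w_k)\nonumber\\
&\times m_j\big(m_k+2^{j/2-L}m_k^2\big).
\end{align}
The block has rank at most $m_j$. Its root-mean-square (rms) fluctuation in trace norm, $\delta_{jk}$, therefore obeys $\delta_{jk}^2\le m_j\Ex\|X_{jk}\|_2^2/N$. Using $m_jm_k=2^sE^2$ and $2^j(w_j+w_k)\le\eta_j+\eta_k\le6$, we find
\begin{equation}
\delta_{jk}^2\lesssim\frac{2^{t/2}(t+1)^2}{N}\Big[2^sE^3(\eta_j+\eta_k)+\frac{4^sE^4}{2^{L+j/2}}\Big].
\end{equation}
At fixed $s$, Eq.~(\ref{eq:energy}) gives $\sum_j\sqrt{\eta_j+\eta_{s-j}}\le\sqrt{6(S+1)}$. The remaining sums over $j$ and $t$ converge geometrically. Adding the $\delta_{jk}$, the bias and the truncation error~(\ref{eq:cross}) yields
\begin{equation}
\Ex\|\hat\rho-\rho\|_1^2\lesssim2^{-S}+\frac{2^S(S+1)E^3+4^S2^{-L}E^4}{N}.
\end{equation}
With $2^S$ a sufficiently large multiple of $\epsilon^{-2}$, Markov's inequality now gives the upper bound in Eq.~(\ref{eq:main}). Replacing $\hat\rho$ by a nearly closest density operator changes only the constant.

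We now show that no scheme can do better. Any sequence of $L$ detected atoms realizes a measurement with at most $2^L$ positive operators $A_y$ that sum to one. We allow these to be arbitrary, and to depend on all earlier outcomes and on independent random choices. As in Ref.~\cite{Nayak}, we tilt the support of a state, bound the Fisher information~\cite{GillMassar}, and apply an inequality of the van Trees type~\cite{GillLevit}. The new element is to share the available energy among many pairs of shells on the edge of the hyperbolic cross.

Fix integers $1\le J<S/2$. For $j=1,\ldots,J$, the shells $j$ and $S-j$ are all distinct, with dimensions $r_j=2^{j-1}E$ and $d_j=2^{S-j-1}E$. Let $Z_j$ map shell $j$ to shell $S-j$, and let its $r_jd_j$ matrix elements be independent, uniformly random phase factors. Consider the states
\begin{equation}
\rho_Z=v_0|0\rangle\langle0|+\sum_{j=1}^J\frac{v_j}{r_j}V_jV_j^\dagger,\quad V_j=\Pi_j+\kappa_jZ_j,
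\end{equation}
where $v_j=2^{-j}/(2J)$, $\kappa_j^2d_j=2^{2j-S}$, and $v_0\ge0$ is fixed by normalization. The shells $j$ and $S-j$ have populations $v_j$ and $2^{2j-S}v_j$. Each contributes at most $E/2J$ to the mean phonon number, so every $\rho_Z$ satisfies the energy bound.

Let $p_y=\Tr A_y\rho_Z$, and let $\nabla_j$ be the gradient with respect to the phases in $Z_j$. The derivative of $p_y$ with respect to the phase of $\langle n'|Z_j|n\rangle$ has modulus at most $2(v_j\kappa_j/r_j)|\langle n'|A_yV_j|n\rangle|$. Therefore
\begin{align}
|\nabla_jp_y|^2&\le4(v_j\kappa_j/r_j)^2\,\|\Pi_{S-j}A_y^{1/2}\|^2\,\|A_y^{1/2}V_j\|_2^2\nonumber\\
&\le4(v_j\kappa_j^2/r_j)\,\|\Pi_{S-j}A_y\Pi_{S-j}\|\,p_y ,
\end{align}
because $p_y\ge(v_j/r_j)\Tr V_j^\dagger A_yV_j$. The last operator norm is bounded both by one and by the corresponding trace, so its sum over $y$ is at most $\min(2^L,d_j)$. The bound $d_j$ also holds for continuous outcomes.

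The score $\nabla_j\ln p_y$ of a run has zero mean given all earlier outcomes, so the Fisher informations of the runs add even for adaptive schemes. If $p$ is the likelihood of the full record and $F_j=\Ex|\nabla_j\ln p|^2$, where the average now includes $Z$, then
\begin{equation}
\label{eq:fisher}
\frac{F_j}{r_jd_j}\le\frac{32N\,2^j\min(2^L,d_j)}{J\,8^SE^4}.
\end{equation}
Let $z=e^{i\gamma}$ be one matrix element, and $\bar z$ its mean conditioned on the record. An integration by parts over the periodic variable $\gamma$ gives
\begin{equation}
\Ex|\bar z|^2=\Ex[\bar z^*z]=i\,\Ex[\bar z^*z\,\partial_\gamma\ln p].
\end{equation}
By the Cauchy-Schwarz inequality $\Ex|\bar z|^2\le\Ex(\partial_\gamma\ln p)^2$. Summing over the matrix elements, we obtain
\begin{equation}
\label{eq:posterior}
\Ex\|Z_j-\bar Z_j\|_2^2\ge r_jd_j-F_j .
\end{equation}

To pass to the trace norm, let $B=\sum_j\Pi_{S-j}\rho_Z\Pi_j=\sum_j(v_j\kappa_j/r_j)Z_j$, and let $\hat B$ be any bounded estimate of it. The operator $G=\sum_j(Z_j-\bar Z_j)/\sqrt{d_j}$ has zero mean given the record. If $F_j\le r_jd_j/2$ for all $j$, Eq.~(\ref{eq:posterior}) therefore gives
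\begin{equation}
\label{eq:dual}
\Ex\Tr[G^\dagger(B-\hat B)]\ge\frac12\sum_jv_j\kappa_j\sqrt{d_j}=\frac{2^{-S/2}}{4}.
\end{equation}
A real $d\times r$ matrix with independent centered entries in $[-1,1]$ has norm at most $C(\sqrt d+\sqrt r+\xi)$ with probability at least $1-2e^{-\xi^2}$, where $C$ is universal~\cite{Vershynin}. Applying this to the real and imaginary parts of $Z_j$ gives $\Ex\max_j\|Z_j\|^2/d_j\lesssim1+\sum_j1/d_j\lesssim1$. By Jensen's inequality the same holds for the $\bar Z_j$. The terms of $G$ act between mutually orthogonal subspaces, so $\Ex\|G\|^2\lesssim1$. The left side of Eq.~(\ref{eq:dual}) is at most $\Ex[\|G\|\,\|B-\hat B\|_1]$, and hence
\begin{equation}
\label{eq:risk}
\Ex\|B-\hat B\|_1^2\ge c_0^2\,2^{-S}
\end{equation}
for a universal constant $0<c_0\le1$.

Suppose now that a scheme has accuracy $\epsilon$, and let $S$ be the largest integer with $6\epsilon\le c_02^{-S/2}$. Repeat the scheme a fixed number of times, and keep an estimate that lies within $2\epsilon$ of a majority of the estimates. For a suitable universal number of repetitions its error is at most $3\epsilon$, except with probability $c_0^2/9$. Take $\hat B=\sum_j\Pi_{S-j}\hat\rho\Pi_j$, and reset it to zero if its trace norm exceeds $2^{-S/2}$. Extracting these blocks does not increase the trace norm, and $\|B\|_1\le\sum_jv_j\kappa_j\sqrt{d_j}=2^{-S/2}/2$. A successful estimate is thus never reset, and the error never exceeds $\frac32\,2^{-S/2}$. The mean square error is then at most $c_0^22^{-S}/2$, which violates Eq.~(\ref{eq:risk}).

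For the repeated scheme the right side of Eq.~(\ref{eq:fisher}) must therefore exceed $1/2$ for some $j$. The choice $J=1$ gives $N\gtrsim8^SE^4/2^L$. The choice $J=\lfloor(S-1)/2\rfloor$, together with $2^jd_j=2^{S-1}E$, gives $N\gtrsim S\,4^SE^3$. Since $2^S\asymp\epsilon^{-2}$, these are the two terms of Eq.~(\ref{eq:main}), and the proof is complete.

The same estimates apply to probe atoms alone, with $\ell=L\ge1$. Assign each run to a block $(j,k)$ with probability $f_{jk}\asymp2^{-t/2}[2^{j/2-s/4}+1/(S+1)]$. Without heralds the factor $w_j+w_k$ is replaced by one, so that
\begin{equation}
\delta_{jk}^2\lesssim\frac{(t+1)^2}{Nf_{jk}}\big(2^{s+j}E^3+4^s2^{-L}E^4\big).
\end{equation}
Summing as before shows that a number of preparations of order $E^3\epsilon^{-5}+2^{-L}E^4\epsilon^{-6}\ln^3(1/\epsilon)$ suffices. For $L=1$ this is the measurement of Ref.~\cite{Singh} with suitably randomized settings. Its cost thus lies between the orders $E^4/\epsilon^6$ and $(E^4/\epsilon^6)\ln^3(1/\epsilon)$. We have not closed this logarithmic gap.

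In summary, we have turned atomic-probe measurements of the characteristic function into a reconstruction scheme that is optimal up to a constant factor for every $L\ge2$. About $\log_2(E/\epsilon^2)$ atoms per preparation match the best possible measurement on single preparations. They outperform every one-bit scheme, including displaced parity tomography, by a factor of order at least $E/[\epsilon^2\ln(1/\epsilon)]$. These are worst-case statements for ideal operations. We have not optimized the constants or included decoherence during the sequence, and the herald atoms require a number resolution that the original proposal does not.

Finally, our method also determines the cost when all $N$ preparations can be stored and measured jointly:
\begin{equation}
\label{eq:joint}
N_{\rm joint}\asymp E^2/\epsilon^4 .
\end{equation}
For the lower bound take $J=1$, and purify $\rho_Z$ as $\sqrt{v_0}\,|0\rangle|0\rangle+\sqrt{v_1/r_1}\sum_n(V_1|n\rangle)|n\rangle$, with $n$ in shell 1. The derivative of this vector with respect to any one phase has squared norm $v_1\kappa_1^2/r_1$. The Fisher information of a joint measurement for that phase is at most $4N$ times this number~\cite{Braunstein}. Thus $F_1/(r_1d_1)\le16N/(4^SE^2)$, and the argument above gives $N\gtrsim E^2/\epsilon^4$.

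For the upper bound we use the second-moment formula of Pelecanos {\it et al.}~\cite{Pelecanos}. It provides an unbiased estimate of any $d$-dimensional state from $N$ copies such that, for every Hermitian $O$,
\begin{equation}
{\rm Var}[\Tr O\hat\rho]\le\frac{2\Tr\rho O^2}{N}+\frac{d\Tr O^2}{N^2}.
\end{equation}
In particular $\Ex|\hat\rho_{nn'}-\rho_{nn'}|^2\le(\rho_{nn}+\rho_{n'n'})/N+d/N^2$. Measure $P_{m_S}$ on each preparation, and replace the state by one extra level when the result is negative, so that $d=2^SE+1$. Keeping only the blocks with $s=j+k\le S$, we have $\delta_{jk}^2\lesssim2^{s-j}E^2/N+2^{s+j+S}E^4/N^2$ for $j\le k$. With Eq.~(\ref{eq:cross}), the rms error is $\lesssim2^{-S/2}+2^{S/2}E/\sqrt N+2^{5S/4}E^2/N$, which proves Eq.~(\ref{eq:joint}). For a cantilever near its ground state, $E\simeq1$, a short sequence of detector atoms is therefore within a factor of order $\ln(1/\epsilon)$ of the best measurement that quantum mechanics allows.

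\begin{thebibliography}{99}

\bibitem{Satzinger}
K. J. Satzinger {\it et al.}, Nature {\bf 563}, 661 (2018).

\bibitem{Chu}
Y. Chu {\it et al.}, Nature {\bf 563}, 666 (2018).

\bibitem{Bild}
M. Bild {\it et al.}, Science {\bf 380}, 274 (2023).

\bibitem{Wilkens}
M. Wilkens and P. Meystre, Phys. Rev. A {\bf 43}, 3832 (1991).

\bibitem{Singh}
S. Singh and P. Meystre, arXiv:0908.1415 (2009).

\bibitem{Fluhmann}
C. Fl\"uhmann and J. P. Home, Phys. Rev. Lett. {\bf 125}, 043602 (2020).

\bibitem{Campagne}
P. Campagne-Ibarcq {\it et al.}, Nature {\bf 584}, 368 (2020).

\bibitem{Davidovich}
L. G. Lutterbach and L. Davidovich, Phys. Rev. Lett. {\bf 78}, 2547 (1997).

\bibitem{Strandberg}
I. Strandberg {\it et al.}, Phys. Rev. Lett. {\bf 133}, 063601 (2024).

\bibitem{Terhal}
B. M. Terhal and D. Weigand, Phys. Rev. A {\bf 93}, 012315 (2016).

\bibitem{Conrad}
J. Conrad, J. T. Iosue, A. G. Burchards and V. V. Albert, arXiv:2412.17909.

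\bibitem{Fawzi}
O. Fawzi, A. Oufkir and R. Salzmann, arXiv:2409.04189.

\bibitem{Xu}
J. Xu, arXiv:2612.33396.

\bibitem{Mele}
F. A. Mele {\it et al.}, arXiv:2405.01431.

\bibitem{OW}
R. O'Donnell and J. Wright, Proc. 48th ACM Symposium on Theory of Computing, 899 (2016).

\bibitem{Haah}
J. Haah, A. W. Harrow, Z. Ji, X. Wu and N. Yu, IEEE Trans. Inf. Theory {\bf 63}, 5628 (2017).

\bibitem{Nayak}
A. Nayak and X. Zhou, arXiv:2609.10514.

\bibitem{Acharya}
J. Acharya, A. Dharmavarapu, Y. Liu and N. Yu, arXiv:2502.18170.

\bibitem{Solano}
E. Solano, G. S. Agarwal and H. Walther, Phys. Rev. Lett. {\bf 90}, 027903 (2003).

\bibitem{Heeres}
R. W. Heeres {\it et al.}, Phys. Rev. Lett. {\bf 115}, 137002 (2015).

\bibitem{Arrangoiz}
P. Arrangoiz-Arriola {\it et al.}, Nature {\bf 571}, 537 (2019).

\bibitem{Griffiths}
R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. {\bf 76}, 3228 (1996).

\bibitem{Cahill}
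K. E. Cahill and R. J. Glauber, Phys. Rev. {\bf 177}, 1857 (1969).

\bibitem{Dung}
D. D\~ung, V. Temlyakov and T. Ullrich, ``Hyperbolic Cross Approximation'', Birkh\"auser (2018).

\bibitem{GillMassar}
R. D. Gill and S. Massar, Phys. Rev. A {\bf 61}, 042312 (2000).

\bibitem{GillLevit}
R. D. Gill and B. Y. Levit, Bernoulli {\bf 1}, 59 (1995).

\bibitem{Vershynin}
R. Vershynin, ``High-Dimensional Probability'', Cambridge Univ. Press (2018), Theorem 4.4.5.

\bibitem{Braunstein}
S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).

\bibitem{Pelecanos}
A. Pelecanos, J. Spilecki, E. Tang and J. Wright, arXiv:2511.15806.

\end{thebibliography}
\end{document}
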